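\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Transport of Gaussian measures via Fatou's lemma]
{Transport of Gaussian measures with exponential cut-off via Fatou's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Genovese, Luc\`a and Tzvetkov on the
transport of Gaussian measures by the periodic fractional
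Benjamin--Bona--Mahony (BBM) equation and the periodic quintic nonlinear
Schr\"odinger equation (NLS). Applying Fatou's lemma to the flow and to its
inverse, we obtain the Jacobi formula from the pointwise convergence of the
finite-dimensional densities, with no integrability estimate. The $L^p$ bounds
are then read off the formula. For BBM the formula is obtained in the whole
range where quasi-invariance was proved by those authors, and for NLS the
density belongs to every $L^p$, $p<\infty$, at all times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
The study of quasi-invariant Gaussian measures for Hamiltonian PDEs goes back
to Tzvetkov \cite{Tz}. In \cite{GLT}, Genovese, Luc\`a and Tzvetkov weighted
these measures with an exponential cut-off on a Sobolev norm. For the BBM and
NLS equations they proved quasi-invariance, $L^p$ bounds and a formula for the
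density. For BBM they also constructed an almost sure global flow preserving
the Gaussian measure of the energy. The purpose of this note is to derive all
three theorems from one elementary lemma and a few deterministic estimates.

We equip $\T=\R/2\pi\Z$ with the normalised Lebesgue measure and set
$$
\|u\|_{H^\sigma}^2:=\sum_{n\in\Z}(1+|n|^{2\sigma})|\hat u(n)|^2\,.
$$
Let $P_N$ be the projection on the frequencies $|n|\le N$, let $E_N$ be its
range, and put $P_\infty=\mathrm{Id}$. For $a>1/2$ we consider the law of
\begin{equation}\label{series}
\sum_{n\in\Z}\frac{g_n}{(1+|n|^{2a})^{1/2}}\,e^{inx}\,.
\end{equation}
Let $h_n,l_n$ be independent standard real Gaussian variables. For BBM,
functions are real valued, $g_0=h_0$ and
$g_n=\overline{g_{-n}}=(h_n+il_n)/\sqrt2$ for $n>0$. We take $a=s+\beta/2$ and
call the measure $\g_s$. For NLS, functions are complex valued and
$g_n=h_n+il_n$. We take $a=2k$ and call the measure $\g_{2k}$. In both cases
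the law of $P_Nu$ has a density proportional to $\exp(-\frac12\|v\|_{H^a}^2)$
with respect to the Lebesgue measure on $E_N$.

For either equation $\Phi_t$ is the flow and $u_N(t)\in E_N$ is the solution of
the Galerkin truncation, \eqref{BBMN} or \eqref{NLSN}, with datum $P_Nu$. In
particular $u_\infty(t)=\Phi_tu$. For finite $N$ we set
\begin{equation}\label{JN}
J_N(t,u):=\tfrac12\|P_Nu\|_{H^a}^2-\tfrac12\|u_N(t)\|_{H^a}^2\,.
\end{equation}
Since $\|u\|_{H^a}=\infty$ almost surely, the expression
$\frac12\|u\|_{H^a}^2-\frac12\|\Phi_tu\|_{H^a}^2$ is understood, as in
\cite{GLT}, as the limit $J(t,u)$ of \eqref{JN}. The transport of a measure
$\nu$ is $\nu\circ\Phi_t(A):=\nu(\Phi_t(A))$.

\subsection{The BBM equation}
For $\beta>1$ the equation is
\begin{equation}\label{BBM}
\partial_tu+\partial_t|D_x|^\beta u+\partial_xu+\partial_x(u^2)=0\,.
\end{equation}
We begin with the measure $\g_0$, for which we reprove
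\cite[Theorem 1.1]{GLT}.

\begin{theorem}\label{TH:inv}
Let $\beta>1$. There is a Borel set $\Sigma\subset C^0(\T)$ with
$\g_0(\Sigma)=1$ such that, for every datum in $\Sigma$, equation \eqref{BBM}
has a unique solution in $C(\R;C^0)$. The maps $\Phi_t$ form a group of
homeomorphisms of $\Sigma$ and leave $\g_0$ invariant. If
$0<\alpha<\min(1,\frac{\beta-1}2)$, then $\g_0(\Sigma\cap C^\alpha)=1$ and the
solution map is continuous from $\Sigma\cap C^\alpha$ to $C([-T,T];C^\alpha)$
for every $T>0$.
\end{theorem}

\subsection{Quasi-invariance of $\g_s$}
For $R>0$ and $r>2$ let
$$
\rho_s(du):=1_{\{\|u\|_{H^{\beta/2}}\le R\}}\exp(-\|u\|_{H^s}^{2r})\,\g_s(du)\,.
$$

\begin{theorem}\label{TH:BBM}
Let $\beta\in(1,2]$, $s+\beta/2>3/2$ and $t\in\R$. Then $J_N(t,\cdot)$ has
$\g_s$-almost surely a finite limit $J(t,\cdot)$, and
$\g_s\circ\Phi_t=e^{J(t,\cdot)}\g_s$. For all $R>0$ and $r>2$ we have
$\rho_s\circ\Phi_t=f_s(t,\cdot)\rho_s$, where
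\begin{equation}\label{fs}
f_s(t,u)=\exp\big(J(t,u)+\|u\|_{H^s}^{2r}-\|\Phi_tu\|_{H^s}^{2r}\big)\,.
\end{equation}
For every $p\in[1,\infty)$ the density $f_s(t,\cdot)$ belongs to $L^p(\rho_s)$
and is the limit in that space of
$$
f_{s,N}(t,u):=\exp\big(J_N(t,u)+\|P_Nu\|_{H^s}^{2r}-\|u_N(t)\|_{H^s}^{2r}\big)\,.
$$
\end{theorem}

This contains \cite[Theorem 1.3]{GLT}. There it is also assumed that
$s>\beta/2$, and \eqref{fs} is proved only for $s>3/2$.

\subsection{The quintic NLS equation}
The second model is
\begin{equation}\label{NLS}
i\partial_tu+\partial_x^2u=|u|^4u\,,
\end{equation}
which conserves $\|u\|_{L^2}$ and
$\mathcal E_1(u):=\frac12\|u\|_{H^1}^2+\frac16\|u\|_{L^6}^6$. Let $k\ge2$ be an
integer and let $R_{2k}:H^{2k-1}\to\R$ be any continuous function such that
\begin{equation}\label{R2k}
|R_{2k}(u)|\le C(1+\|u\|_{H^{2k-1}})^d
\end{equation}
for some $C,d>0$. We define
$$
W(u):=R_{2k}(u)+\|u\|_{H^{2k-1}}^{2r}\,,\qquad
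\mu_{2k}(du):=1_{\{\|u\|_{L^2}+\mathcal E_1(u)\le R\}}\,e^{-W(u)}\,\g_{2k}(du)\,.
$$

\begin{theorem}\label{TH:NLS}
Let $k\ge2$ and $t\in\R$. Then $J_N(t,\cdot)$ has $\g_{2k}$-almost surely a
finite limit $J(t,\cdot)$, and $\g_{2k}\circ\Phi_t=e^{J(t,\cdot)}\g_{2k}$. For
all $R>0$ and $2r>\max(6,d)$ we have
$\mu_{2k}\circ\Phi_t=f_{2k}(t,\cdot)\mu_{2k}$, where
\begin{equation}\label{f2k}
f_{2k}(t,u)=\exp\big(J(t,u)+W(u)-W(\Phi_tu)\big)\,.
\end{equation}
For every $p\in[1,\infty)$ the density $f_{2k}(t,\cdot)$ belongs to
$L^p(\mu_{2k})$ and is the limit in that space of
$f_{2k,N}(t,u):=\exp\big(J_N(t,u)+W(P_Nu)-W(u_N(t))\big)$.
\end{theorem}

In \cite{GLT}, $R_{2k}$ is the correction in the modified energy
$\mathcal E_{2k}=\frac12\|\cdot\|_{H^{2k}}^2+R_{2k}$ of
\cite[Theorem 1.4]{PTV}. That functional vanishes at $0$ and is Lipschitz on
balls of $H^{2k-1}$, with a constant polynomial in the radius. It is therefore
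admissible here, and we use nothing else about it. With this choice
\eqref{f2k} is the formula of \cite{GLT}, where integrability is obtained for
one exponent $p(|t|)>1$.

\subsection{Comments on the method}
The proof in \cite{GLT} starts from a differential inequality for the measure
of a transported set, which gives absolute continuity and the $L^p$ bounds.
The density is identified in a second argument, based on tail bounds and on
estimates for differences of solutions. A shorter route to $L^p$ bounds,
through exponential moments and the Jensen and H\"older inequalities, is
followed by Coe and Tolomeo \cite{CT}, Forlano \cite{Fo}, and Tolomeo and
Visciglia \cite{TV}. In these works the truncated densities are bounded
uniformly before the limit is taken.

We proceed in the opposite order. Fatou's lemma turns the finite-dimensional
change of variables into an inequality for $\Phi_t$. The same inequality for
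$\Phi_{-t}$ is its converse, so equality holds (Lemma \ref{L:Fatou}). Hence the
cut-offs play no part in quasi-invariance or in the formula. For the $L^p$
bounds, Gronwall's inequality controls the exponent of the density by norms of
the datum. In the case of BBM it is important to propagate the $C^1$ norm
directly: bounding it by a Sobolev norm is a source of the restriction $s>3/2$
in \cite{GLT}.

Several ingredients have antecedents. The closest work is that of Knezevitch
\cite{Kn}, who obtained the formula for the unweighted measure under
\eqref{NLS} for all $a>3/2$, from convergence on compact sets. This includes
the first assertion of Theorem \ref{TH:NLS}. His $L^p$ bounds, for the measure
with an energy cut-off, use Wiener chaos estimates. The normal form and the
symbol bound of Section \ref{S:NLS} follow \cite{ST,Kn}, except that we divide
by $\Omega+i$ to avoid separating the resonances. Estimating the density along
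trajectories is an idea of Debussche and Tsutsumi \cite{DT}, also used in
\cite{GLT}. A one-sided use of Fatou's lemma is found in \cite{TV} and, for
adapted shifts of Wiener space and in connection with their invertibility, in
\cite{Us}. Writing BBM with an integrable kernel goes back to \cite{BBM}, and
exponential bounds for its H\"older norms appear in \cite[Section 2]{Me}. The
inequality of Lemma \ref{L:cubic} is derived in \cite{GLT} from a Kato--Ponce
estimate; our direct proof is in the spirit of \cite{CET}. The principle that an
invariant measure prevents blow-up is that of \cite{Cr,Bo}.

\subsection{Organisation of the paper}
Sections \ref{S:ODE} and \ref{S:BBM} contain the deterministic analysis of
BBM, and Section \ref{S:NLS} that of NLS. The change of variables is proved in
Section \ref{S:Fatou}. Theorem \ref{TH:inv} is deduced in Section
\ref{S:inv}, and Theorems \ref{TH:BBM} and \ref{TH:NLS} in Section
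\ref{S:quasi}.

\subsection{Notations}
$C^0$ and $C^1$ are the spaces of continuous and continuously differentiable
functions on $\T$, and $C^\alpha$, $0<\alpha<1$, is the H\"older space. We
write $\langle n\rangle=(1+n^2)^{1/2}$. Constants, including those implicit in
$\lesssim$, never depend on $N$ or on the datum. They may depend on the fixed
parameters, on $R$, and on the length of the time interval. We will use
\begin{equation}\label{prod}
\|fg\|_{H^\sigma}\lesssim\|f\|_{H^\kappa}\|g\|_{H^\sigma}
+\|f\|_{H^\sigma}\|g\|_{H^\kappa}\,,\qquad \sigma\ge0,\quad\kappa>\tfrac12\,,
\end{equation}
which follows from
$\langle n+n'\rangle^\sigma\lesssim\langle n\rangle^\sigma+\langle n'\rangle^\sigma$,
Young's inequality and $\|\hat f\|_{\ell^1}\lesssim\|f\|_{H^\kappa}$.

\section{The BBM flow in H\"older spaces}\label{S:ODE}

Let $L_\beta:=\partial_x(1+|D_x|^\beta)^{-1}$. For $N\in\N\cup\{\infty\}$ we
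consider
\begin{equation}\label{BBMN}
\partial_tu_N=-P_NL_\beta(u_N+u_N^2)\,,\qquad u_N(0)=P_Nu\,.
\end{equation}
The case $N=\infty$ is \eqref{BBM}.

\begin{lemma}\label{L:kernel}
Let $\beta>1$. Then $P_NL_\beta$ is the convolution with a function
$K_N\in L^1(\T)$, and $K_N\to K_\infty$ in $L^1(\T)$. In particular $L_\beta$
is bounded, and $P_NL_\beta\to L_\beta$ in operator norm, on $H^\sigma$ and on
$C^\alpha$, $0\le\alpha\le1$.
\end{lemma}

\begin{proof}
For finite $N$ we have $K_N=-2\sum_{n=1}^Nb_n\sin nx$ with
$b_n=n/(1+n^\beta)$. Thus $b_n\le n^{1-\beta}$ and
$|b_{n+1}-b_n|\lesssim n^{-\beta}$. The sum $\sum_{j=1}^n\sin jx$ is
$O(\min(n,|x|^{-1}))$ on $[-\pi,\pi]$, so its $L^1$ norm is $O(\log 2n)$.
Summation by parts gives, for $N<N'<\infty$,
$$
\|K_{N'}-K_N\|_{L^1}\lesssim\sup_{n\ge N}n^{1-\beta}\log 2n
+\sum_{n>N}n^{-\beta}\log 2n\,.
$$
Hence $K_N$ converges in $L^1$, and the limit has the Fourier coefficients of
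the kernel of $L_\beta$.
\end{proof}

Let $Z$ be one of the Banach algebras $C^\alpha$, $0\le\alpha\le1$, or
$H^s\cap C^1$, $s>1/2$. By the lemma, \eqref{BBMN} is an ordinary differential
equation in $Z$. On bounded sets its vector fields are uniformly Lipschitz and
converge uniformly as $N\to\infty$. The Cauchy--Lipschitz theory therefore
gives the following.
\begin{itemize}
\item[(a)] Each $u\in Z$ has a unique maximal solution $\Phi_tu$ in $Z$. If it
ceases to exist in finite time, its norm is unbounded.
\item[(b)] If $\Phi_tu$ exists in $Z$ on a compact interval $I\ni0$, so do the
solutions with nearby data, and they depend continuously on the datum in
$C(I;Z)$. If moreover $P_Nu\to u$ in $Z$, then $u_N\to u_\infty$ in $C(I;Z)$.
\end{itemize}
By uniqueness in $C^0$, all these flows, as well as the usual flow on
$H^{\beta/2}$, agree where they are defined. Since
$\|v^2\|_{C^\alpha}\le2\|v\|_{L^\infty}\|v\|_{C^\alpha}$, Gronwall's inequality
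yields
\begin{equation}\label{Gron}
\|u_N(t)\|_{C^\alpha}\le\|P_Nu\|_{C^\alpha}
\exp\Big(C\Big|\int_0^t\big(1+\|u_N(\tau)\|_{L^\infty}\big)d\tau\Big|\Big)\,,
\qquad0\le\alpha\le1\,.
\end{equation}
Next, $\frac{d}{dt}\|u_N\|_{H^{\beta/2}}^2=-2\int u_N\,\partial_x(u_N+u_N^2)=0$,
so that
\begin{equation}\label{cons}
\|u_N(t)\|_{H^{\beta/2}}=\|P_Nu\|_{H^{\beta/2}}\,.
\end{equation}
This computation is valid for finite $N$, and shows that the truncated flows
are global. It is also valid for $N=\infty$ if $\beta\le2$ and the solution is
in $C^1$, because then $C^1\subset H^{\beta/2}$.

Finally, the truncated flow preserves the Lebesgue measure on $E_N$. Indeed,
the differential of its vector field at $v$ is the product of the skew-adjoint
map $-L_\beta$ and the self-adjoint map $h\mapsto P_N((1+2v)h)$ of $E_N$. Such
a product has zero trace, and Liouville's theorem applies.

\section{Deterministic estimates for the BBM equation}\label{S:BBM}

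In this section $\beta\in(1,2]$, $s>1/2$ and $X:=H^s\cap C^1$.

\begin{proposition}\label{P:growth}
The flow of \eqref{BBM} is global in $X$. Let $u\in X$ with
$\|u\|_{H^{\beta/2}}\le R$. For $|t|\le T$, $N\in\N\cup\{\infty\}$ and every
$\e>0$ we have
\begin{gather}
\|u_N(t)\|_{H^s}\lesssim\|u\|_{H^s}\,,\qquad
\|u_N(t)\|_{C^1}\lesssim\|P_Nu\|_{C^1}\,,\label{linear}\\
\|P_Nu\|_{H^s}-\|u_N(t)\|_{H^s}\le\e\|u\|_{H^s}+C_\e\,.\label{dropBBM}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{cons} we have $\|u_N\|_{L^\infty}\lesssim1$, and by \eqref{prod} with
$\kappa=\beta/2$ we have $\|u_N+u_N^2\|_{H^s}\lesssim\|u_N\|_{H^s}$. Gronwall's
inequality and \eqref{Gron} give \eqref{linear} as long as the solution
exists, and (a) then gives global existence. The symbol of $L_\beta$ tends to
zero at infinity, so
$\|L_\beta g\|_{H^s}\le\e\|g\|_{H^s}+C_\e\|g\|_{L^2}$. Taking $g=u_N+u_N^2$,
which is bounded in $L^2$, and integrating \eqref{BBMN}, we get
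$$
\|u_N(t)-P_Nu\|_{H^s}\le C\e\|u\|_{H^s}+C_\e\,,
$$
with $C$ independent of $\e$. This implies \eqref{dropBBM}.
\end{proof}

Let $M$ be the Fourier multiplier with symbol $im(n)$, where
$$
m(\xi):=\xi\,\frac{1+|\xi|^{2s+\beta}}{1+|\xi|^\beta}\,.
$$
It preserves real functions and is skew-adjoint. Hence for finite $N$
\begin{equation}\label{dJ}
\frac{d}{dt}J_N(t,u)=\int u_N\,M(u_N+u_N^2)=Q(u_N(t))\,,\qquad
Q(f):=-\int f^2\,Mf\,.
\end{equation}

\begin{lemma}\label{L:cubic}
For all real trigonometric polynomials $f$,
\begin{equation}\label{cubic}
|Q(f)|\lesssim\|f'\|_{L^\infty}\|f\|_{H^s}^2\,.
\end{equation}
Consequently $Q$ extends to a continuous function on $X$.
\end{lemma}

\begin{proof}
Fix an even $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on
$[-\frac12,\frac12]$. Then $M=\sum_{\lambda=1,2,4,\dots}M_\lambda$, where
$M_\lambda$ has symbol $im_\lambda$ and
$$
m_\lambda(\xi):=m(\xi)\big(\chi(\xi/2\lambda)-\chi(\xi/\lambda)\big)\,.
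$$
The functions $\xi\mapsto\lambda^{-2s-1}m_\lambda(\lambda\xi)$ are odd,
supported in $\frac12\le|\xi|\le2$, and bounded with all their derivatives
uniformly in $\lambda$. So
$M_\lambda f(x)=\int_\R G_\lambda(h)f(x-h)\,dh$ with $G_\lambda$ odd and
$\int_\R|hG_\lambda(h)|\,dh\lesssim\lambda^{2s}$.

For fixed $\lambda$ put $v:=\chi(4D_x/\lambda)f$, $w:=f-v$ and $g:=f+v$. The
operator $\chi(4D_x/\lambda)$ is a convolution with a kernel bounded in
$L^1(\R)$, so $\|g'\|_{L^\infty}\lesssim\|f'\|_{L^\infty}$. Both $v$ and $v^2$
have frequencies below $\lambda/2$ and are annihilated by $M_\lambda$. Since
$f^2-v^2=gw$,
$$
\int f^2M_\lambda f=\int gw\,M_\lambda w
=\frac12\int_\R\!\int_\T G_\lambda(h)\big(g(x)-g(x-h)\big)w(x)w(x-h)\,dx\,dh\,.
$$
For the last identity we averaged the double integral with its image under
$(x,h)\mapsto(x-h,-h)$ and used that $G_\lambda$ is odd. It follows that
$$
\Big|\int f^2M_\lambda f\Big|\lesssim\lambda^{2s}\|f'\|_{L^\infty}\|w\|_{L^2}^2
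\le\lambda^{2s}\|f'\|_{L^\infty}\sum_{|n|>\lambda/8}|\hat f(n)|^2\,.
$$
Summing over $\lambda$ gives \eqref{cubic}. By polarisation, the symmetric
trilinear form associated with $Q$ is bounded for the norm of $X$. It extends
to $X$ because trigonometric polynomials are dense there, by Fej\'er's theorem.
\end{proof}

For $u\in X$ we can now define
\begin{equation}\label{JBBM}
J(t,u):=\int_0^tQ(\Phi_\tau u)\,d\tau\,.
\end{equation}

\begin{proposition}\label{P:JBBM}
The function $J(t,\cdot)$ is continuous on $X$ and $J(-t,\Phi_tu)=-J(t,u)$. If
$P_Nu\to u$ in $X$, then $u_N(t)\to\Phi_tu$ in $X$ and $J_N(t,u)\to J(t,u)$. If
$\|u\|_{H^{\beta/2}}\le R$ and $|t|\le T$, then
\begin{equation}\label{JboundBBM}
|J_N(t,u)|\lesssim\|u\|_{H^s}^2\|P_Nu\|_{C^1}\,.
\end{equation}
\end{proposition}

\begin{proof}
The identity follows from \eqref{JBBM} and the group property. Continuity and
convergence follow from (b), \eqref{dJ} and the continuity of $Q$. For the
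bound, insert \eqref{cubic} and \eqref{linear} in \eqref{dJ}.
\end{proof}

\section{Deterministic estimates for the NLS equation}\label{S:NLS}

In this section $X:=H^{2k-1}$ with $k\ge2$, and $F(v):=|v|^4v$. For
$N\in\N\cup\{\infty\}$ we consider
\begin{equation}\label{NLSN}
i\partial_tu_N+\partial_x^2u_N=P_NF(u_N)\,,\qquad u_N(0)=P_Nu\,.
\end{equation}
Since $X$ is an algebra, this problem is locally well-posed in $X$. It
conserves the $L^2$ norm and $\mathcal E_1$. For finite $N$ it is a Hamiltonian
system on $E_N$, so it preserves the Lebesgue measure.

Let $u\in X$ with $\|u\|_{L^2}+\mathcal E_1(u)\le R$. Then
$\mathcal E_1(P_Nu)\lesssim1$, whence $\|u_N(t)\|_{H^1}\lesssim1$. By
\eqref{prod} with $\kappa=1$, Duhamel's formula and Gronwall's inequality,
\begin{equation}\label{linearNLS}
\|F(u_N(t))\|_{H^\sigma}\lesssim\|u_N(t)\|_{H^\sigma}\lesssim\|u\|_{H^\sigma}\,,
\qquad1\le\sigma\le2k-1,\quad|t|\le T\,.
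\end{equation}
In particular the flow is global in $X$. Duhamel's formula also gives
$$
\|u_N(t)-u_\infty(t)\|_X\le\|(1-P_N)u\|_X
+\int_{-T}^T\|(1-P_N)F(u_\infty)\|_X\,d\tau
+C_u\Big|\int_0^t\|u_N-u_\infty\|_X\,d\tau\Big|\,,
$$
where $C_u$ depends on $\|u\|_X$ but not on $N$. The first two terms tend to
zero, so
\begin{equation}\label{convNLS}
u_N\to u_\infty\quad\text{in }C([-T,T];X)\,.
\end{equation}

Let $\Gamma:=\{\n\in\Z^6:n_1-n_2+n_3-n_4+n_5-n_6=0\}$. For $\n\in\Gamma$ and
$\sigma\ge1$ put
$$
v_\n:=\hat v(n_1)\overline{\hat v(n_2)}\cdots\hat v(n_5)\overline{\hat v(n_6)}\,,
\qquad\Psi_\sigma(\n):=\sum_{j=1}^6(-1)^{j-1}|n_j|^{2\sigma}\,,
\qquad\Omega:=\Psi_1\,,
$$
and
$$
B_\sigma(v):=\frac13\Re\sum_{\n\in\Gamma}\frac{\Psi_\sigma(\n)}{\Omega(\n)+i}\,v_\n\,.
$$
We write $B_\sigma'(v)[h]$ for the real differential of $B_\sigma$ at $v$ in
the direction $h$.

\begin{lemma}\label{L:NF}
For finite $N$,
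\begin{equation}\label{NF}
\frac{d}{dt}\big(\|u_N\|_{H^\sigma}^2+B_\sigma(u_N)\big)
=-B_\sigma(u_N)-B_\sigma'(u_N)[iP_NF(u_N)]\,.
\end{equation}
Moreover, if $0\le\theta\le1$ and $\kappa>2\theta+\frac12$, then
\begin{equation}\label{multi}
\sum_{\n\in\Gamma}\Big|\frac{\Psi_\sigma}{\Omega+i}\Big|\prod_{j=1}^6|\hat v_j(n_j)|
\lesssim\sum_{j<j'}\|v_j\|_{H^{\sigma-\theta}}\|v_{j'}\|_{H^{\sigma-\theta}}
\prod_{l\ne j,j'}\|v_l\|_{H^\kappa}\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=u_N(t)$. By \eqref{NLSN} and conservation of mass,
$\frac{d}{dt}\|v\|_{H^\sigma}^2=2\Im\sum_\Gamma|n_6|^{2\sigma}v_\n$. Permuting
the odd indices, or the even ones, leaves $v_\n$ unchanged, while exchanging
odd and even indices conjugates it. Hence
$$
\frac{d}{dt}\|v\|_{H^\sigma}^2=-\frac13\Im\sum_\Gamma\Psi_\sigma v_\n\,.
$$
The linear part of the equation contributes $-i\Omega v_\n$ to
$\partial_tv_\n$, and $\frac{-i\Omega}{\Omega+i}=-i-\frac1{\Omega+i}$. Thus
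$$
\frac{d}{dt}B_\sigma(v)=\frac13\Im\sum_\Gamma\Psi_\sigma v_\n
-B_\sigma(v)-B_\sigma'(v)[iP_NF(v)]\,.
$$
Adding the two identities gives \eqref{NF}.

Let $\lambda_1\ge\dots\ge\lambda_6$ be the numbers $|n_j|$ in decreasing order.
The two largest contribute to $\Psi_\sigma$, in absolute value,
$$
\lambda_1^{2\sigma}\pm\lambda_2^{2\sigma}
\le\sigma\lambda_1^{2\sigma-2}(\lambda_1^2\pm\lambda_2^2)
\le\sigma\lambda_1^{2\sigma-2}(|\Omega|+4\lambda_3^2)\,,
$$
where the sign is the relative sign with which they enter $\Omega$. The other
four contribute at most $4\lambda_1^{2\sigma-2}\lambda_3^2$. On $\Gamma$ we
have $\lambda_1\le5\lambda_2$, so
$$
\Big|\frac{\Psi_\sigma}{\Omega+i}\Big|
\lesssim\langle\lambda_1\rangle^{2\sigma-2}\langle\lambda_3\rangle^2
\lesssim\langle\lambda_1\rangle^{\sigma-\theta}\langle\lambda_2\rangle^{\sigma-\theta}
\langle\lambda_3\rangle^{2\theta}\,.
$$
To obtain \eqref{multi}, apply the Cauchy--Schwarz inequality in the two
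largest frequencies, and
$\sum_n\langle n\rangle^{2\theta}|\hat v_l(n)|\lesssim\|v_l\|_{H^\kappa}$ in
the other four.
\end{proof}

Taking $(\sigma,\theta,\kappa)=(2k,1,3)$ and recalling that $3\le2k-1$, we see
that $B:=B_{2k}$ comes from a bounded real six-linear form on $X$. So $B$ and
$B'$ are continuous on $X$, and we can define for $u\in X$
\begin{equation}\label{JNLS}
2J(t,u):=B(\Phi_tu)-B(u)
+\int_0^t\Big(B(\Phi_\tau u)+B'(\Phi_\tau u)[iF(\Phi_\tau u)]\Big)d\tau\,.
\end{equation}

\begin{proposition}\label{P:JNLS}
The function $J(t,\cdot)$ is continuous on $X$, $J(-t,\Phi_tu)=-J(t,u)$, and
$J_N(t,u)\to J(t,u)$ for every $u\in X$. If
$\|u\|_{L^2}+\mathcal E_1(u)\le R$ and $|t|\le T$, then for all $N\in\N$ and
$\e>0$
\begin{equation}\label{JboundNLS}
|J_N(t,u)|\lesssim\|u\|_X^6\,,\qquad
\|P_Nu\|_X-\|u_N(t)\|_X\le\e\|u\|_X+C_\e\,.
\end{equation}
\end{proposition}

\begin{proof}
Continuity and the identity follow from \eqref{JNLS} and the group property.
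Integrating \eqref{NF} with $\sigma=2k$, we find that $2J_N$ is the right-hand
side of \eqref{JNLS} with $u$, $\Phi_\tau u$ and $F$ replaced by $P_Nu$,
$u_N(\tau)$ and $P_NF$. So $J_N\to J$ by \eqref{convNLS} and dominated
convergence.

Now integrate \eqref{NF} for general $\sigma$ and use \eqref{multi} and
\eqref{linearNLS}. If $\theta,\kappa$ are as in Lemma \ref{L:NF} and both
$\sigma-\theta$ and $\kappa$ lie in $[1,2k-1]$, we get
$$
\big|\,\|P_Nu\|_{H^\sigma}^2-\|u_N(t)\|_{H^\sigma}^2\big|
\lesssim\|u\|_{H^{\sigma-\theta}}^2\|u\|_{H^\kappa}^4\,.
$$
The choice $(\sigma,\theta,\kappa)=(2k,1,3)$ gives the first bound in
\eqref{JboundNLS}. Since $\|u\|_{H^1}\lesssim1$, the choice
$(2k-1,\frac15,1)$ gives
$$
\|P_Nu\|_X-\|u_N(t)\|_X\lesssim\|u\|_{H^{2k-6/5}}\le\e\|u\|_X+C_\e\|u\|_{L^2}\,,
$$
which implies the second.
\end{proof}

\section{The Jacobi formula}\label{S:Fatou}

Let $\g$ be the law of \eqref{series}. The following standard fact is the only
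probabilistic estimate we need.

\begin{lemma}\label{L:Gauss}
Let $0\le\sigma<a-\frac12$, and let $Z$ be $H^\sigma$ or, if $\sigma\le1$,
$C^\sigma$. Then $\g$-almost surely $u\in Z$ and $P_Nu\to u$ in $Z$. Moreover,
for some $c>0$,
$$
\int\exp\big(c\sup_N\|P_Nu\|_Z^2\big)\,\g(du)<\infty\,.
$$
\end{lemma}

\begin{proof}
Choose $q\in[2,\infty)$ and $\sigma'$ with
$\sigma+\frac1q<\sigma'<a-\frac12$. Let $Y$ be the separable Banach space with
norm $\|\langle D_x\rangle^{\sigma'}u\|_{L^q}$. By the Sobolev embedding,
$Y\subset Z$. The variables $\langle D_x\rangle^{\sigma'}u(x)$ are Gaussian
with a finite variance independent of $x$. So $\int\|u\|_Y^q\,d\g<\infty$ and
$\g$ is a Gaussian measure on $Y$. By the theorem of M.~Riesz, the $P_N$ are
uniformly bounded and converge strongly to the identity on $L^q$, hence on $Y$.
We conclude by Fernique's theorem \cite[Theorem 2.8.5]{Bog}: for a centred
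Gaussian measure on a separable Banach space $Y$, the function
$\exp(c\|u\|_Y^2)$ is integrable for some $c>0$.
\end{proof}

For either equation the truncated flow preserves the Lebesgue measure on
$E_N$. By \eqref{JN} and the form of the law of $P_Nu$, a change of variables
in $E_N$ gives
\begin{equation}\label{finite}
\int\psi(u_N(t))\,e^{J_N(t,u)}\,\g(du)=\int\psi(P_Nu)\,\g(du)
\end{equation}
for all Borel $\psi\ge0$. We now pass to the limit.

\begin{lemma}\label{L:Fatou}
Let $X$ be a separable Banach space of functions carrying $\g$, and let
$\Sigma\subset X$ be a Borel set with $\g(\Sigma)=1$. Suppose that $\Phi_t$ is
a group of Borel bijections of $\Sigma$, and that $J(t,\cdot):\Sigma\to\R$ are
Borel functions with $J(-t,\Phi_tu)=-J(t,u)$. Suppose also that for every $t$,
$\g$-almost surely,
$$
P_Nu\to u\ \text{ in }X\,,\qquad u_N(t)\to\Phi_tu\ \text{ in }X\,,\qquad
J_N(t,u)\to J(t,u)\,.
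$$
Then $\g\circ\Phi_t=e^{J(t,\cdot)}\g$. More generally, let
$\mathcal C\subset\Sigma$ be an invariant Borel set, let $V:\Sigma\to\R$ be
Borel, and put $\nu=1_{\mathcal C}\,e^{-V}\g$. Then
\begin{equation}\label{weighted}
\nu\circ\Phi_t=\exp\big(J(t,\cdot)+V-V\circ\Phi_t\big)\,\nu\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be bounded and continuous on $X$. Using Fatou's lemma on the
left of \eqref{finite} and dominated convergence on the right, we obtain
\begin{equation}\label{half}
\int\psi(\Phi_tu)\,e^{J(t,u)}\,\g(du)\le\int\psi\,d\g\,.
\end{equation}
This is an inequality between two finite Borel measures on a metric space. It
passes to indicators of closed sets by approximation, and then to all Borel
$\psi\ge0$ by regularity.

Apply \eqref{half}, with $-t$ in place of $t$, to the function
$\tilde\psi(u):=\psi(\Phi_tu)e^{J(t,u)}$. Since
$\tilde\psi(\Phi_{-t}u)\,e^{J(-t,u)}=\psi(u)$, we get
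$$
\int\psi\,d\g\le\int\tilde\psi\,d\g=\int\psi(\Phi_tu)\,e^{J(t,u)}\,\g(du)\,.
$$
So \eqref{half} is an equality. Taking
$\psi=1_{\Phi_t(A)}1_{\mathcal C}\,e^{-V}$ gives \eqref{weighted}.
\end{proof}

\section{Proof of Theorem \ref{TH:inv}}\label{S:inv}

Here $a=\beta/2$, so $J_N=0$ by \eqref{cons}. By \eqref{finite}, $u_N(t)$ has
the same law as $P_Nu$.

Let $T_+(u)\in(0,\infty]$ be the forward existence time of $\Phi_tu$ in $C^0$.
It is lower semicontinuous by (b). By (b) and Lemma \ref{L:Gauss}, for almost
every $u$ we have $u_N(t)\to\Phi_tu$ in $C^0$ for all $t\in[0,T_+(u))$. Fatou's
lemma gives, for every $T>0$,
\begin{align*}
\int\!\!\int_0^{\min(T,T_+(u))}\|\Phi_tu\|_{L^\infty}\,dt\,\g_0(du)
&\le\liminf_{N\to\infty}\int_0^T\!\!\int\|u_N(t)\|_{L^\infty}\,\g_0(du)\,dt\\
&=T\liminf_{N\to\infty}\int\|P_Nu\|_{L^\infty}\,\g_0(du)<\infty\,.
\end{align*}
If $T_+(u)\le T$, the time integral on the left is infinite, by (a) and
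\eqref{Gron} with $\alpha=0$. Hence $T_+=\infty$ almost surely. Negative times
are treated in the same way.

The set $\Sigma$ of data with a global solution in $C^0$ is thus an invariant
Borel set of full measure, and each $\Phi_t$ is a homeomorphism of $\Sigma$ by
(b). Lemma \ref{L:Fatou}, with $X=C^0$ and $J=0$, shows that $\g_0$ is
invariant. Finally, if $u\in\Sigma\cap C^\alpha$, then \eqref{Gron} prevents
blow-up in $C^\alpha$ and (b) gives continuous dependence in that space. For
$\alpha<\frac{\beta-1}2$ we have $\g_0(C^\alpha)=1$ by Lemma \ref{L:Gauss}.
\qed

\section{Quasi-invariant measures for the BBM and NLS equations}\label{S:quasi}

Fix $t\in\R$ and $p\in[1,\infty)$. Let $\|\cdot\|$ be the norm of $H^s$ in the
case of BBM and of $H^{2k-1}$ in the case of NLS, and write $x:=\|u\|$. For $u$
in the set defining the rigid cut-off, the mean value theorem and
\eqref{dropBBM}, respectively \eqref{JboundNLS}, give
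$$
\|P_Nu\|^{2r}-\|u_N(t)\|^{2r}\le2r\,x^{2r-1}(\e x+C_\e)\,.
$$
Choosing $\e=1/(8rp)$ we conclude that, uniformly in $N$,
\begin{equation}\label{absorb}
p\big(\|P_Nu\|^{2r}-\|u_N(t)\|^{2r}\big)-x^{2r}\le-\tfrac12x^{2r}+C\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TH:BBM}]
The hypotheses imply $s>1/2$, so Section \ref{S:BBM} applies. Both $s$ and $1$
are smaller than $a-\frac12=s+\frac{\beta-1}2$. By Lemma \ref{L:Gauss},
$P_Nu\to u$ in $X=H^s\cap C^1$ almost surely. By Propositions \ref{P:growth}
and \ref{P:JBBM}, the hypotheses of Lemma \ref{L:Fatou} hold with $\Sigma=X$.
The set $\mathcal C=\{u\in X:\|u\|_{H^{\beta/2}}\le R\}$ is invariant by
\eqref{cons}. This proves the formula for $\g_s\circ\Phi_t$ and, with
$V=\|\cdot\|_{H^s}^{2r}$, formula \eqref{fs}.

Put $y:=\sup_N\|P_Nu\|_{C^1}$. By \eqref{JboundBBM}, \eqref{absorb} and Young's
inequality, on $\mathcal C$ we have
$$
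\sup_Nf_{s,N}(t,u)^p\,e^{-x^{2r}}
\le\exp\big(Cx^2y-\tfrac12x^{2r}+C\big)
\le\exp\big(C\,y^{\frac r{r-1}}+C\big)\,.
$$
Since $r>2$ we have $\frac r{r-1}<2$, and the right-hand side is
$\g_s$-integrable by Lemma \ref{L:Gauss}. Thus
$\sup_Nf_{s,N}(t,\cdot)\in L^p(\rho_s)$. As $f_{s,N}\to f_s$ almost surely,
dominated convergence gives $f_s(t,\cdot)\in L^p(\rho_s)$ and convergence in
that space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:NLS}]
The measure $\g_{2k}$ is carried by $X=H^{2k-1}$. By \eqref{convNLS} and
Proposition \ref{P:JNLS}, the hypotheses of Lemma \ref{L:Fatou} hold with
$\Sigma=X$. The set
$\mathcal C=\{u\in X:\|u\|_{L^2}+\mathcal E_1(u)\le R\}$ is invariant. This
proves the formula for $\g_{2k}\circ\Phi_t$ and, with $V=W$, formula
\eqref{f2k}.

By \eqref{R2k} and \eqref{linearNLS}, on $\mathcal C$ the values of $R_{2k}$ at
$u$, $P_Nu$ and $u_N(t)$ are $O((1+x)^d)$. Together with \eqref{JboundNLS} and
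\eqref{absorb} this gives, on $\mathcal C$,
$$
\sup_Nf_{2k,N}(t,u)^p\,e^{-W(u)}
\le\exp\big(C(1+x)^{\max(6,d)}-\tfrac12x^{2r}\big)\le C\,,
$$
because $2r>\max(6,d)$. Thus $\sup_Nf_{2k,N}(t,\cdot)\in L^p(\mu_{2k})$. Since
$W$ is continuous on $X$, we have $f_{2k,N}\to f_{2k}$ pointwise, and dominated
convergence completes the proof.
\end{proof}

\end{document}
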